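\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{imain}{Theorem \ref{t:main}}
\newtheorem*{itri}{Theorem \ref{t:tri}}
\newtheorem*{ilaa}{Theorem \ref{t:laakso}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}

\begin{document}

\title{Dimensions of level sets of generic H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
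The Hausdorff dimension of the level sets of a generic continuous function on a compact metric space was identified by Balka, Buczolich, and Elekes. For H\"older functions Buczolich, Maga, and V\'ertesy showed that a generic value exists, but even for the Sierpi\'nski triangle they could only estimate it. We determine this value, and the whole dimension spectrum of the level sets, for connected self-similar sets with the open set condition, and more generally for quasi-self-similar continua $K$.

Let $\tau(p)$ be the growth exponent of the combinatorial $p$-modulus of $K$, and put
\[D(\beta)=\sup_{p\geq 1}\,\{\tau(p)+\beta(p-1)\}.\]
Let $0<\alpha<1$ and let $f$ be a generic $1$-H\"older-$\alpha$ function on $K$. We prove that the dimensions of the level sets over $\inter f(K)$ fill out exactly the interval $[D(0),D(\alpha)]$. Almost every level set has dimension $D(\alpha)$, and the generic one has dimension $D(0)$, which is the topological Hausdorff dimension of $K$ minus one. The levels of dimension $s$ form a set of Hausdorff dimension $\frac1\alpha\max\{\beta\leq\alpha: D(\beta)=s\}$.
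\end{abstract}

\maketitle

\section{Introduction}
The level sets of a generic function, in the sense of Baire category, reveal the narrow cross-sections of its domain. For continuous maps their dimensions were found by Kirchheim \cite{Ki} on cubes, by Balka, Buczolich, and Elekes \cite{BBE,BBE2} for real functions on compact metric spaces, and by Balka \cite{B} for maps to $\RR^n$ and for three notions of dimension.

A continuous function can do all of its variation where the space is thinnest. A H\"older function has to spread its variation out, and so it must also use wider cross-sections. This paper computes how wide they are. We write $\dim_T$ and $\dim_H$ for the topological and Hausdorff dimension, and we set $\dim\emptyset=-1$.

\subsection{Continuous and H\"older functions}
Let $(K,\rho)$ be a compact metric space. Its \emph{topological Hausdorff dimension} $\dim_{TH}K$ is the infimum of those $d$ for which $K$ has a basis of open sets whose boundaries have Hausdorff dimension at most $d-1$. Following \cite{B}, let
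\[d^1_H(K)=\inf\{\dim_H(K\setminus F): F\subset K \text{ is $\sigma$-compact and } \dim_T F\leq 0\}.\]
The next statement is contained in \cite{BBE} and \cite{B}.

\begin{theorem}[Balka--Buczolich--Elekes, Balka]\label{t:cont}
If $\dim_T K\geq1$, then $d^1_H(K)=\dim_{TH}K-1$, and a generic $f\in C(K,\RR)$ satisfies
\[\sup_{y\in\RR}\dim_H f^{-1}(y)=d^1_H(K).\]
\end{theorem}

If $K$ is also self-similar, then all level sets over $\inter f(K)$ have this same dimension \cite{BBE2}. The spaces for which this happens are characterized in \cite{B}.

For $0<\alpha<1$ let $[f]_\alpha=\sup_{x\neq x'}|f(x)-f(x')|/\rho(x,x')^\alpha$. The $1$-H\"older-$\alpha$ functions form the space
\[C^\alpha_1(K)=\{f\in C(K,\RR): [f]_\alpha\leq 1\},\]
which is complete in the maximum norm. Its generic elements were studied in \cite{BMV1,BMV2}.

\begin{theorem}[Buczolich--Maga--V\'ertesy]
For every compact $K\subset\RR^m$ and $0<\alpha<1$ there is a number $D_*(\alpha,K)$ which equals the essential supremum of the dimensions of the level sets of a generic $f\in C^\alpha_1(K)$.
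\end{theorem}

They also showed that on a connected self-similar set almost every non-empty level set has dimension $D_*(\alpha,K)$. For the Sierpi\'nski triangle $\Delta$ they obtained
\[0<D_*(\alpha,\Delta)\leq 1-2^{-\alpha},\]
although $d^1_H(\Delta)=0$. Further estimates and box dimension versions are in \cite{BM}. As far as we know, no formula for $D_*(\alpha,\Delta)$ has been found, and the exceptional levels have not been described.

\subsection{The Main Theorem}
The answer comes from nonlinear potential theory. Cover an annulus of radius $r$ in $K$ by balls of radius $2^{-j}r$. Give these balls weights so that every chain crossing the annulus collects total weight at least $1$. Let $\Mod_p(j)$ be the least possible sum of the $p$th powers of the weights, for the worst annulus; see Definition~\ref{d:mod}. Put
\begin{equation}\label{eq:D}
\tau(p)=\limsup_{j\to\infty}\frac{\log_2\Mod_p(j)}{j},\qquad D(\beta)=\sup_{p\geq1}\,\{\tau(p)+\beta(p-1)\}.
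\end{equation}
These moduli are standard objects. They determine the Ahlfors regular conformal dimension \cite{BK,CP}, and they provide the scaling factors of $p$-energies on fractals \cite{HPS,Kig}.

We work with quasi-self-similar spaces, see Definition~\ref{d:qss}. This class contains every self-similar set with the open set condition.

\begin{imain}[Main Theorem, connected version]
Let $K$ be a non-degenerate quasi-self-similar continuum and let $0<\alpha<1$. Then $D(0)=d^1_H(K)$, and a generic $f\in C^\alpha_1(K)$ has the following properties.
\begin{enumerate}[(i)]
\item $D(0)\leq\dim_H f^{-1}(y)\leq D(\alpha)$ for every $y\in\inter f(K)$.
\item $\dim_H f^{-1}(y)$ equals $D(\alpha)$ for almost every $y\in f(K)$, and it equals $D(0)$ for a generic $y\in f(K)$.
\item For every $s\in[D(0),D(\alpha)]$ we have
\[\dim_H\{y\in\inter f(K):\dim_H f^{-1}(y)=s\}=\frac1\alpha\max\{\beta\in[0,\alpha]: D(\beta)=s\}.\]
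\end{enumerate}
\end{imain}

In particular $D_*(\alpha,K)=D(\alpha)$. Hence $D_*(\alpha,K)$ is a convex and continuous function of $\alpha$, and it tends to $\dim_{TH}K-1$ as $\alpha\to0$. We also get the formula $\dim_{TH}K=1+\tau(1)$. By (iii), the level sets of a single generic function determine $D$ on all of $[0,\alpha]$. The upper bound in (i) needs no self-similarity: it holds in every doubling space with $\dim_TK\geq1$, see Theorem~\ref{t:all}.

\subsection{Two examples}
Let $\Capa_p(j)$ be the discrete $p$-capacity of one corner of the $j$th graph approximation of $\Delta$ relative to the other two corners. The numbers $R_p=\lim_j\Capa_p(j)^{-1/j}$ are the renormalization constants of Herman, Peirone, and Strichartz \cite{HPS}. We have $R_1=1$ and $R_2=5/3$, but we know no closed form in general.

\begin{itri}
For $0<\alpha<1$ we have
\[D_*(\alpha,\Delta)=\sup_{p\geq1}\,\{\alpha(p-1)-\log_2R_p\}.\]
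Moreover, every $f\in C^\alpha_1(\Delta)$ satisfies $\dim_Hf^{-1}(y)\geq D_*(\alpha,\Delta)$ for almost every $y\in f(\Delta)$.
\end{itri}

For the Laakso graph everything is explicit. Let $h\colon[0,1/2]\to[0,1]$ be the binary entropy function.

\begin{ilaa}
For the Laakso graph $D(\beta)=0$ if $\beta\leq1/2$, and $D(\beta)=\frac12h^{-1}(2\beta-1)$ if $1/2<\beta<1$. If $1/2<\alpha<1$ and $0\leq s\leq D(\alpha)$, then for a generic $f$ the levels of dimension $s$ form a set of dimension $(1+h(2s))/(2\alpha)$.
\end{ilaa}

\subsection{The methods}
The main step is in Section~\ref{s:upper}. Substituting optimal weights into each other is the usual way to compare moduli at different scales \cite{BK,CP}. With a fixed $p$, however, some of the resulting weights may be too large for a H\"older function. We therefore let $p$ vary from ball to ball, raising it wherever the weight has become too large. A quadratic potential, in the spirit of Blackwell's approachability theorem \cite{Bl}, then controls the maximum and the sum of the weights at once.

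In Section~\ref{s:lower} we go back from level sets to moduli. The passage from covers with many scales to a single scale follows the idea of the implicit theorems for quasi-self-similar sets \cite{F1}; for moduli compare Eriksson-Bique \cite{EB}. Lemma~\ref{l:bump} adapts the use of small copies in \cite{BBE2,B}. The spectrum is computed in Section~\ref{s:spec} by means of sets with large intersection \cite{F2}, and Section~\ref{s:ex} treats the examples.

\subsection{An open question}
Our arguments rely on the order of the real line and on $\alpha<1$.

\begin{question}
Is there a formula like \eqref{eq:D} for generic Lipschitz functions, or for generic H\"older maps to $\RR^n$ with $n\geq2$?
\end{question}

\section{Preliminaries}
Rescaling the metric only multiplies $C^\alpha_1(K)$ by a constant, so we assume $\diam K\leq1$. Closed and open balls are denoted by $B(x,r)$ and $U(x,r)$. We write $\|\cdot\|$ for the maximum norm, $|E|$ for the Lebesgue measure of $E\subset\RR$, and $\iH^s$ and $\iH^s_\infty$ for Hausdorff measure and content.

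For $s,\eps>0$ and $f\in C(K,\RR)$ define
\[Y_{s,\eps}(f)=\{y\in\RR:\iH^s_\infty(f^{-1}(y))\geq\eps\}.\]
An open set containing $f^{-1}(y)$ also contains $g^{-1}(y')$ whenever $(g,y')$ is close to $(f,y)$. This gives the following.

\begin{fact}\label{f:usc}
The set $Y_{s,\eps}(f)$ is compact. If $V\subset\RR$ is open, then so is $\{f\in C(K,\RR): Y_{s,\eps}(f)\subset V\}$.
\end{fact}

\begin{lemma}\label{l:lip}
The Lipschitz functions $f_0$ with $[f_0]_\alpha<1$ are dense in $C^\alpha_1(K)$.
\end{lemma}

\begin{proof}
Let $f\in C^\alpha_1(K)$, let $0<\theta<1$, and let $N\subset K$ be finite. Put $m(t)=\min\{\theta t^\alpha,\Lambda t\}$, with $\Lambda$ so large that $m(t)=\theta t^\alpha$ for all distances $t$ occurring in $N$. As $m$ is increasing and subadditive, the function $f_0(x)=\min_{v\in N}\{\theta f(v)+m(\rho(x,v))\}$ has modulus of continuity $m$ and agrees with $\theta f$ on $N$. It is close to $f$ if $\theta$ is close to $1$ and $N$ is dense enough.
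\end{proof}

We call $g$ an \emph{$(H,\beta,r)$-perturbation} of $f_0$ if $\|g-f_0\|\leq Hr$ and
\[|g(x)-g(x')|\leq Hr\,(\rho(x,x')/r)^\beta\quad\text{whenever }\rho(x,x')\leq r.\]
If $\beta\geq\alpha$, then considering the cases $\rho(x,x')\leq r$ and $\rho(x,x')>r$ shows that $[g]_\alpha\leq[f_0]_\alpha+2Hr^{1-\alpha}$. Hence we have the following.

\begin{fact}\label{f:pert}
Let $[f_0]_\alpha<1$, $\beta\geq\alpha$, and $H>0$. If $r$ is small enough, then every $(H,\beta,r)$-perturbation $g$ of $f_0$ satisfies $[g]_\alpha<1$.
\end{fact}

A map $e$ is an \emph{$(L,c)$-embedding} if $L^{-1}c\,\rho(x,x')\leq\rho(e(x),e(x'))\leq Lc\,\rho(x,x')$ for all $x,x'$ in its domain.

\begin{definition}\label{d:qss}
The space $K$ is \emph{quasi-self-similar} if there are a compact set $M\subset K$ and an integer $L$ such that for all $x\in K$ and $0<r\leq1$:
\begin{enumerate}[(S1)]
\item $B(x,r)$ is the union of $L$ sets, each with an $(L,1/r)$-embedding into $M$;
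\item $M$ has an $(L,r)$-embedding into $B(x,r)$.
\end{enumerate}
\end{definition}

For a self-similar set with the open set condition take $M=K$. Indeed, a ball of radius $r$ meets boundedly many cylinders of size comparable to $r$, and it contains one. Condition (S1) and the compactness of $M$ imply that $K$ is doubling.

A \emph{$\delta$-chain} is a finite sequence in which consecutive points are at distance at most $\delta$. Its \emph{span} is the distance between its two ends. A \emph{piece} of it is a block of consecutive points.

\begin{lemma}\label{l:union}
Let $0<\delta_i\leq\delta_{i-1}/10$ for $1\leq i\leq L$. Let $\gamma$ be a $\delta_L$-chain in $Z_1\cup\dots\cup Z_L$ of span at least $\delta_0$. Then for some $i$ a subsequence of $\gamma$ is a $3\delta_i$-chain in $Z_i$ of span at least $\delta_{i-1}/2$.
\end{lemma}

\begin{proof}
Take the largest $i\leq L$ for which some piece $\gamma'$ of $\gamma$ avoids $Z_1\cup\dots\cup Z_{i-1}$ and has span at least $\delta_{i-1}$. If $i=L$, then $\gamma'$ works. Otherwise every piece of $\gamma'$ avoiding $Z_i$ has span less than $\delta_i$. So the points of $\gamma'$ in $Z_i$ form a $3\delta_i$-chain whose ends are within $2\delta_i$ of the ends of $\gamma'$.
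\end{proof}

Dyadic intervals are taken to be half-open. An open set $O\subset\RR$ is \emph{$q$-large with constant $C$} if for every dyadic interval $I$ there is a probability measure $\nu$ with compact support in $O\cap\inter I$ such that
\begin{equation}\label{eq:large}
\nu(J)\leq C(|J|/|I|)^q\quad\text{for all intervals }J.
\end{equation}
Such a set is dense. The next lemma is a version of the large intersection property of Falconer \cite{F2}.

\begin{lemma}\label{l:large}
Let $0<q_1<q_2<\cdots$ tend to $t$, let $O_i$ be $q_i$-large, and let $V\subset\RR$ be non-empty and open. Then $V\cap\bigcap_iO_i$ carries a probability measure which vanishes on all sets of Hausdorff dimension less than $t$.
\end{lemma}

\begin{proof}
Let $C_i$ be the constant of $O_i$, and put $q_0=0$. Let $\iI_0$ consist of one dyadic interval with closure in $V$, and give it mass $1$.

Suppose that the family $\iI_i$ and the masses $m(I)$ of its members are defined. For $I\in\iI_i$ let $\nu_I$ be the measure provided by $O_{i+1}$, and put $\mu_i=\sum_Im(I)\nu_I$. Let $\iI_{i+1}$ consist of the dyadic intervals $J$ of a fixed small length with $m(J):=\mu_i(J)>0$. As $q_{i+1}>q_i$, we can choose this length so that all these intervals satisfy $\overline J\subset O_{i+1}$ and $m(J)\leq|J|^{q_i}/C_{i+2}$.

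Let $i\geq1$, and let $J\subset I\in\iI_i$ be a dyadic interval not shorter than the members of $\iI_{i+1}$. Then for all $n\geq i$
\[\mu_n(J)=m(I)\nu_I(J)\leq|I|^{q_{i-1}}(|J|/|I|)^{q_{i+1}}\leq|J|^{q_{i-1}}.\]
So a weak limit $\mu$ of the $\mu_n$ satisfies $\mu(J)=O(|J|^q)$ for every $q<t$. It is supported in $V\cap\bigcap_iO_i$.
\end{proof}

\section{Some basic properties of $\tau$ and $D$}
From now on $K$ is a doubling compact metric space with $\dim_TK\geq1$, so it contains a non-degenerate continuum. For $k\geq0$ fix a maximal set $N_k\subset K$ whose points are at distance at least $2^{-k}$ from each other. The balls $U_k(v)=U(v,2^{-k})$, $v\in N_k$, cover $K$. Fix $d,C_0\geq1$ with
\begin{equation}\label{eq:doubling}
\#\bigl(N_{k+j}\cap B(x,4\cdot2^{-k})\bigr)\leq C_02^{jd}\quad\text{for all }x\in K\text{ and }k,j\geq0.
\end{equation}
A \emph{weight} on $N_k$ is a function $w\colon N_k\to[0,\infty)$. For a set or chain $\gamma$ let
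\[w[\gamma]=\sum\{w(v): U_k(v)\cap\gamma\neq\emptyset\}.\]

\begin{fact}\label{f:span}
The span of a $2^{-k}$-chain is at most $4\cdot2^{-k}$ times the number of balls $U_k(v)$ which it meets.
\end{fact}

\begin{proof}
Let $x_0$ be the first point and let $a$ be the span. The intervals of length $4\cdot2^{-k}$ centered at $\rho(x_0,v)$, taken over the balls met, cover $[0,a]$.
\end{proof}

\begin{definition}\label{d:mod}
Let $z\in N_k$ and $j\geq1$. A chain \emph{crosses at $(k,z)$} if it meets both $U_k(z)$ and $K\setminus U(z,2^{1-k})$. A weight $\omega$ on $N_{k+j}$ is \emph{admissible at $(k,z)$} if $\omega[\gamma]\geq1$ for all $2^{-k-j}$-chains $\gamma$ crossing at $(k,z)$. For $p\geq1$ let
\[\Mod_p(j)=\sup_{k,z}\ \min\Bigl\{\sum_{v\in N_{k+j}}\omega(v)^p:\omega\text{ is admissible at }(k,z)\Bigr\}.\]
The functions $\tau$ and $D$ are given by \eqref{eq:D}.
\end{definition}

A $2^{-k-j}$-chain crossing at $(k,z)$ has a crossing piece of span at least $2^{-k}$ inside $U(z,\frac52\cdot2^{-k})$. Therefore admissible weights may be assumed to be at most $1$ and to vanish outside
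\[N(k,z,j)=N_{k+j}\cap U(z,3\cdot2^{-k}).\]
In particular, $\Mod_p(j)$ is non-increasing in $p$. By Fact~\ref{f:span} the constant weight $4\cdot2^{-j}$ on $N(k,z,j)$ is admissible.

\begin{fact}\label{f:D}
On $[0,1]$ the function $D$ is finite, convex, non-decreasing, and continuous. Moreover, $D(0)=\tau(1)\geq0$.
\end{fact}

\begin{proof}
The constant weight gives $\tau(p)\leq d-p$, so $D\leq d-1$ on $[0,1]$. A non-degenerate continuum contains arbitrarily fine chains crossing at some fixed $(k,z)$, so $\Mod_1(j)\geq1$ and $\tau(1)\geq0$. As $\tau$ is non-increasing, $D(0)=\tau(1)$. A finite supremum of non-decreasing affine functions on a closed interval is convex, non-decreasing, and continuous.
\end{proof}

We shall need one scale which works for all exponents. Put $b=d+1$.

\begin{lemma}\label{l:unif}
Let $0<\beta<1$ and $s>D(\beta)$. If $j$ is large enough and $\lambda=2^j$, then for all $p\geq1$ and all $(k,z)$ there is an admissible weight $\omega\colon N(k,z,j)\to[\lambda^{-b},1]$ with
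\[\sum_v\omega(v)^p\leq\lambda^{s-\beta(p-1)}.\]
\end{lemma}

\begin{proof}
Let $P=2b/(1-\beta)$. We may assume $\lambda\geq C_0$ and $\lambda^{(1-\beta)/2}\geq4$. For $p\geq P$ the constant weight works, because
\[C_0\lambda^d(4/\lambda)^p\leq\lambda^{b-(1-\beta)p/2-\beta p}\leq\lambda^{-\beta p}.\]

Let $\eta=(s-D(\beta))/3$, and take a finite set $Q\subset[1,P]$ which meets $[p-\eta,p]$ for every $p\in[1,P]$. If $j$ is large, then $\Mod_p(j)\leq\lambda^{D(\beta)+\eta-\beta(p-1)}$ for all $p\in Q$. By monotonicity $\Mod_p(j)\leq\lambda^{s-\eta-\beta(p-1)}$ for all $p\in[1,P]$. Raising an optimal weight to at least $\lambda^{-b}$ adds at most $C_0\lambda^{d-bp}\leq\lambda^{-\beta(p-1)}$ to the sum. As $s>\eta$, the claim follows once $\lambda^\eta\geq2$.
\end{proof}

\section{Functions with small level sets}\label{s:upper}
This section proves the upper bounds. They all come from the following approximation theorem.

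\begin{theorem}\label{t:approx}
Let $0<\beta<1$ and $s>D(\beta)$, and let $f_0$ be a Lipschitz function on $K$. There is an $H$ such that for all $k\geq0$ and $\eps>0$ some $(H,\beta,2^{-k})$-perturbation $g$ of $f_0$ satisfies $|Y_{s,\eps}(g)|<\eps$.
\end{theorem}

\subsection{Weights with a varying exponent}

\begin{lemma}\label{l:weights}
Let $0<\beta<1$ and $s>D(\beta)$. There are $\lambda=2^j\geq8$, $\sigma<s$, and $C$ with the following property. For every $k$ there are weights $w_i$ on $N_{k+ij}$, $i\geq0$, such that $w_0\equiv1$ and
\begin{enumerate}[(i)]
\item $\max w_i\leq C\lambda^{-i\beta}$,
\item $\sum_vw_i(v)\leq\lambda^{i\sigma}\,\#N_k$,
\item $w_{i+1}[\gamma]\geq w_i[\gamma]-C_0\max w_i$ for every $2^{-k-(i+1)j}$-chain $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{f:D} we can choose $\beta<\beta'<1$ and $D(\beta')<s'<s$. Pick $\kappa>0$ with $\sigma:=s'+\kappa b^2/2<s$. Take $j\geq3$ so large that Lemma~\ref{l:unif} holds for $\beta',s'$ and that $\lambda^{(\beta'-\beta)/2}\geq C_0$.

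A \emph{node of depth $i$} is a sequence $a=(v_0,\dots,v_i)$ with $v_0\in N_k$ and $v_{l+1}\in N(k+lj,v_l,j)$ for $l<i$. We define numbers $W(a)>0$ recursively, starting from $W=1$ at depth $0$. Given $W(a)$, define $u(a)$ and $p(a)$ by
\[W(a)=\lambda^{u(a)-i\beta'},\qquad p(a)=1+\kappa\,u(a)_+,\]
where $u_+=\max\{u,0\}$. Let $\omega_a$ be the weight of Lemma~\ref{l:unif} at $(k+ij,v_i)$ for the exponent $p(a)$. For each child $a'=(a,v)$ put $W(a')=W(a)\omega_a(v)$.

Consider the potential
\[\Phi(a)=W(a)\,\lambda^{\kappa u(a)_+^2/2}.\]
Let $a'=(a,v)$, and write $u=u(a)$, $u'=u(a')$, and $p=p(a)$. Then $u'-u=\beta'+\log_\lambda\omega_a(v)$ lies in $[-b,b]$. The derivative of $u_+^2/2$ is the $1$-Lipschitz function $u_+$, so
\[\kappa(u'_+)^2/2\leq\kappa u_+^2/2+(p-1)(u'-u)+\kappa b^2/2.\]
Consequently $\Phi(a')\leq\Phi(a)\,\omega_a(v)^p\,\lambda^{\beta'(p-1)+\kappa b^2/2}$. Summing over the children and using Lemma~\ref{l:unif}, we obtain
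\[\sum_{a'}\Phi(a')\leq\lambda^\sigma\Phi(a).\]
So the nodes of depth $i$ with a given $v_0$ have total potential at most $\lambda^{i\sigma}$.

Let $w_i(v)$ be the sum of $W(a)$ over the nodes of depth $i$ ending in $v$. Since $W\leq\Phi$, we get (ii).

If a node of depth $i$ has $u>0$, then $\Phi\leq\lambda^{i\sigma}$ gives $\kappa u^2/2\leq i(\sigma+\beta')$. Thus $u\leq c\sqrt i$ for all nodes, where $c$ does not depend on $k$. By \eqref{eq:doubling} at most $C_0^i$ nodes of depth $i$ end in a given point. Hence $\max w_i\leq C_0^i\lambda^{c\sqrt i-i\beta'}$, which yields (i).

Finally, let $\gamma$ be as in (iii). If $\gamma\subset U(v,2^{1-k-ij})$ for some $v\in N_{k+ij}$, then $w_i[\gamma]\leq C_0\max w_i$, and (iii) is trivial. Otherwise $\gamma$ crosses at $(k+ij,v)$ whenever it meets $U_{k+ij}(v)$. Summing over the nodes of depth $i$, we then get
\[w_{i+1}[\gamma]=\sum_aW(a)\,\omega_a[\gamma]\geq w_i[\gamma].\qedhere\]
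\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
Let $f_0$ be $\Lambda$-Lipschitz, and take the weights of Lemma~\ref{l:weights}. Put
\[r=2^{-k},\qquad r_i=r\lambda^{-i},\qquad a_i=r\lambda^{-i\beta},\qquad \ell_i(\gamma)=4\Lambda r\,w_i[\gamma].\]
Below $C$ denotes various constants depending only on $K,\beta,s$, and $\Lambda$.

Let $g_0=f_0$, and define
\[g_{i+1}(x)=\inf\{g_i(x_0)+\ell_{i+1}(\gamma):\gamma\text{ is an $r_{i+1}$-chain from some $x_0$ to }x\}.\]
For every $i$ we have
\begin{equation}\label{eq:grad}
|g_i(x)-g_i(x')|\leq\ell_i(\gamma)\quad\text{if $\gamma$ is an $r_i$-chain from $x$ to $x'$}.
\end{equation}
For $i=0$ this is Fact~\ref{f:span}, and for $i\geq1$ it follows by concatenating chains. Applied to chains of two points, it gives
\begin{equation}\label{eq:osc}
|g_i(x)-g_i(x')|\leq Ca_i\quad\text{if }\rho(x,x')\leq r_i.
\end{equation}
The one-point chain shows that $g_{i+1}\leq g_i+Ca_i$. Lemma~\ref{l:weights}~(iii) and \eqref{eq:grad} show that $g_{i+1}\geq g_i-Ca_i$. Hence
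\begin{equation}\label{eq:close}
\|g_l-g_i\|\leq Ca_i\quad\text{for all }l\geq i.
\end{equation}

The functions $g_l$ need not be continuous, so we smooth one of them. Fix a large $l$, and let $\delta=r_l/8$ and $N=N_{k+lj+3}$. Let $(\varphi_v)_{v\in N}$ be the partition of unity obtained by normalizing the functions $(2\delta-\rho(\cdot,v))_+$. It has bounded overlap, and each $\varphi_v$ is $C/\delta$-Lipschitz. Define
\[g=\sum_{v\in N}g_l(v)\varphi_v.\]
By \eqref{eq:osc} and \eqref{eq:close} we have $\|g-g_i\|\leq Ca_i$ for all $i\leq l$. In particular $\|g-f_0\|\leq Cr$.

Let $t=\rho(x,x')\leq r$. If $t\leq\delta$, then \eqref{eq:osc} gives
\[|g(x)-g(x')|=\Bigl|\sum_v(\varphi_v(x)-\varphi_v(x'))(g_l(v)-g_l(x))\Bigr|\leq Ca_l\,t/\delta\leq Cr(t/r)^\beta.\]
If $t>\delta$, take the largest $i\leq l$ with $t\leq r_i$. Then $t\geq r_i/\lambda$, so $|g(x)-g(x')|\leq Ca_i\leq Cr(t/r)^\beta$. Thus $g$ is an $(H,\beta,r)$-perturbation of $f_0$, with $H$ independent of $k$ and $l$.

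For $v\in N$ let $o(v)=4\Lambda r\sum\{w_l(u):\rho(u,v)\leq2r_l\}$. On $U(v,\delta)$ the function $g$ is a convex combination of values $g_l(v')$ with $\rho(v,v')<3\delta$. So $|g-g_l(v)|\leq o(v)$ there, by \eqref{eq:grad}. Hence $g^{-1}(y)$ is covered by the balls $U(v,\delta)$ with $|y-g_l(v)|\leq o(v)$. Integrating over $y$ and using Lemma~\ref{l:weights}~(ii), we obtain
\[\eps\,|Y_{s,\eps}(g)|\leq(2\delta)^s\sum_{v\in N}2\,o(v)\leq C\lambda^{l(\sigma-s)}\,\#N_k.\]
The right side tends to $0$ as $l\to\infty$.
\end{proof}

\subsection{A bound for every level}

\begin{corollary}\label{c:dH}
We have $d^1_H(K)\leq D(0)$.
\end{corollary}

\begin{proof}
Let $s>D(0)$, and choose $0<\beta<1$ with $D(\beta)<s$. The sets $\{f\in C^\beta_1(K):|Y_{s,\eps}(f)|<\eps\}$ are open by Fact~\ref{f:usc}. They are dense by Lemma~\ref{l:lip}, Fact~\ref{f:pert}, and Theorem~\ref{t:approx}. So almost every level set of a generic $f\in C^\beta_1(K)$ is $\iH^s$-null. Approximating $\rho(x,\cdot)^\beta$ by such functions, we find arbitrarily small neighborhoods $\{f<y\}$ of $x$ with $\iH^s$-null boundary. Hence $\dim_{TH}K\leq s+1$, and Theorem~\ref{t:cont} applies.
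\end{proof}

\begin{theorem}\label{t:all}
Let $K$ be a doubling compact metric space with $\dim_TK\geq1$, and let $0<\alpha<1$. A generic $f\in C^\alpha_1(K)$ satisfies $\dim_Hf^{-1}(y)\leq D(\alpha)$ for all $y\in\RR$.
\end{theorem}

\begin{proof}
Fix $s>D(\alpha)$ and $\eps>0$. It suffices to show that the open set $\{f: Y_{s,3\eps}(f)=\emptyset\}$ is dense in $C^\alpha_1(K)$. By Lemma~\ref{l:lip}, Fact~\ref{f:pert}, and Theorem~\ref{t:approx}, it is enough to approximate a function $g$ with $[g]_\alpha<1$, for which $Y=Y_{s,\eps}(g)$ has arbitrarily small measure, with error at most $|Y|+\zeta$ for any given $\zeta>0$.

As $s>d^1_H(K)$, Theorem~\ref{t:cont} gives a continuous $\psi$ with $Y_{s,\eps}(\psi)=\emptyset$. By Fact~\ref{f:usc} and an affine change we may assume that $\psi$ is Lipschitz and $0\leq\psi\leq1$.

Cover $Y$ by a finite union $V$ of intervals $(a_i,b_i)$ with disjoint closures, so that $|V|<|Y|+\zeta$. Let $\varphi(t)=t-|V\cap(-\infty,t]|$. This function takes a constant value $c_i$ on $[a_i,b_i]$. Choose $\eta>0$ smaller than the distances between the $c_i$, such that $Y\subset\bigcup_i(a_i+\eta,b_i)$ and $[g]_\alpha+2\eta[\psi]_\alpha\leq1$. Define
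\[f=\eta\psi+\varphi(g-\eta\psi).\]
Then $f\in C^\alpha_1(K)$ and $\|f-g\|\leq|V|$.

Fix $y$. For $x\in f^{-1}(y)$ the number $t=g(x)-\eta\psi(x)$ lies in $\varphi^{-1}([y-\eta,y])$. This set meets at most one interval $[a_i,b_i]$ and at most two components of $\RR\setminus\overline V$. If $t\in[a_i,b_i]$, then $\eta\psi(x)=y-c_i$. If $t$ lies in a component of $\RR\setminus\overline V$, then $g(x)$ is determined by $y$ and the component, and $g(x)\notin Y$. So $f^{-1}(y)$ is covered by one level set of $\psi$ and two level sets of $g$, each of content less than $\eps$.
\end{proof}

\section{From level sets to moduli}\label{s:lower}
In this section $K$ is quasi-self-similar, with $M$ and $L$ as in Definition~\ref{d:qss}. We show that functions with small level sets force the moduli to be small.

\begin{definition}
Let $0\leq\beta\leq1$ and $s>0$. Two disjoint non-empty compact sets $A,B\subset M$ are \emph{$(\beta,s)$-separated} if there are a continuous $g\colon M\to\RR$, a probability measure $\nu$ on the interval $(\max_Ag,\min_Bg)$, and a constant $H$ such that
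\begin{enumerate}[(i)]
\item $\nu\bigl(g(M\cap B(x,r))\bigr)\leq Hr^\beta$ for all $x\in K$ and $r>0$,
\item $\iH^s(g^{-1}(y))=0$ for $\nu$-almost every $y$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:sep}
If all pairs of disjoint non-empty compact subsets of $M$ are $(\beta,s)$-separated, then $D(\beta)\leq s$.
\end{theorem}

Fix $p\geq1$ and put $t=s-\beta(p-1)$. We have to prove that $\tau(p)\leq t$. A \emph{mixed weight over $k$} is a sequence $w=(w_j)_{j\geq3}$, where $w_j$ is a weight on $N_{k+j}$ and only finitely many $w_j$ are non-zero. We write
\[w[\gamma]=\sum_jw_j[\gamma],\qquad E(w)=\sum_j2^{-jt}\sum_vw_j(v)^p.\]
The next two lemmas assume the hypothesis of Theorem~\ref{t:sep}.

\begin{lemma}\label{l:M}
For all $\eta,\eps>0$ there are $\delta>0$ and a mixed weight $w$ over $0$ with $E(w)<\eps$, such that $w[\gamma]\geq1$ for every $\delta$-chain $\gamma$ in $M$ of span at least $\eta$.
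\end{lemma}

\begin{proof}
There are finitely many pairs of disjoint compact sets $A,B\subset M$ such that every chain in $M$ of span at least $\eta$ runs from $A$ to $B$ for one of them. Taking the maximum of mixed weights, it suffices to treat a single pair. Let $g,\nu,H$ belong to this pair, and let $\eps'>0$.

Choose a compact set $Y\subset(\max_Ag,\min_Bg)$ with $\nu(Y)\geq1/2$, such that $g^{-1}(y)$ is $\iH^s$-null for all $y\in Y$. For $y\in Y$ there is a finite set $\mathcal C_y$ of pairs $(j,v)$ with $j\geq3$ and $v\in N_j$, such that the balls $U_j(v)$ cover $g^{-1}(y)$ and $\sum_{\mathcal C_y}2^{-js}<\eps'$. The same balls cover all nearby level sets. So we may assume that $y\mapsto\mathcal C_y$ is Borel and takes finitely many values. Remove from $\mathcal C_y$ the balls which miss $g^{-1}(y)$, and set
\[w_j(v)=2\,\nu\{y\in Y:(j,v)\in\mathcal C_y\}.\]
Then $w_j(v)\leq2H2^{-j\beta}$ and $\sum_{j,v}w_j(v)2^{-js}\leq2\eps'$. Hence $E(w)\leq(2H)^{p-1}2\eps'$, which is as small as we wish.

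A continuum $\Gamma\subset M$ joining $A$ and $B$ meets $g^{-1}(y)$ for all $y\in Y$, so $w[\Gamma]\geq1$. Suppose that for every $n$ there is a $1/n$-chain $\gamma_n$ in $M$ from $A$ to $B$ with $w[\gamma_n]<1$. A subsequence converges to such a continuum $\Gamma$ in the Hausdorff metric. As $w$ involves only finitely many open balls, $w[\Gamma]\leq w[\gamma_n]<1$ for some $n$, a contradiction.
\end{proof}

\begin{lemma}\label{l:annuli}
For every $\eps>0$ there is an integer $j_1$ with the following property. For each $(k,z)$ there is a mixed weight $w$ over $k$, with $w_j=0$ for $j>j_1$ and $E(w)<\eps$, such that $w[\gamma]\geq1$ for all $2^{-k-j_1}$-chains $\gamma$ crossing at $(k,z)$.
\end{lemma}

\begin{proof}
After increasing $L$, we may assume that for $r=2^{-k}$ the ball $U(z,3r)$ is a union of sets $Z_1,\dots,Z_L$ with $(L,1/r)$-embeddings $e_i\colon Z_i\to M$.

Let $\eps'>0$ and $\delta_0=1$. For $i=1,\dots,L$ apply Lemma~\ref{l:M} with $\eta=\delta_{i-1}/(2L)$ and $\eps'$. This gives $w^i$ and $\delta$, and we put $\delta_i=\min\{\delta/(3L),\delta_{i-1}/10\}$. Choose $j_1$ so that $2^{-j_1}\leq\delta_L$ and $w^i_j=0$ for all $i$ and all $j>j_1$. None of these choices depends on $(k,z)$.

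For $u\in N_{k+j}$ define
\[w_j(u)=\sum_{i=1}^L\ \sum\bigl\{w^i_j(v): v\in N_j,\ e_i^{-1}(U_j(v))\cap U_{k+j}(u)\neq\emptyset\bigr\}.\]
Since $K$ is doubling, each $u$ receives a bounded number of terms, and each term is used for a bounded number of points $u$. Thus $E(w)\leq C\eps'$, where $C$ depends only on $K$, $L$, and $p$.

A $2^{-k-j_1}$-chain $\gamma$ crossing at $(k,z)$ has a piece of span at least $r$ in $U(z,3r)$. By Lemma~\ref{l:union} some subsequence $\gamma'$ is a $3\delta_ir$-chain in $Z_i$ of span at least $\delta_{i-1}r/2$. Then $e_i(\gamma')$ is a $3L\delta_i$-chain in $M$ of span at least $\delta_{i-1}/(2L)$. Therefore $w[\gamma]\geq w^i[e_i(\gamma')]\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Let $\eta>0$. By H\"older's inequality there is a constant $C_1$ such that
\begin{equation}\label{eq:holder}
\Bigl(\sum_{j,v}a_{j,v}\Bigr)^p\leq C_1\sum_{j,v}2^{j\eta}a_{j,v}^p
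\end{equation}
whenever $a_{j,v}\geq0$ and at most $C_0$ terms are non-zero for each $j\geq3$. Apply Lemma~\ref{l:annuli} with $\eps=1/C_1$. Choose $C_2$ so that
\begin{equation}\label{eq:ind}
\Mod_p(m)\leq C_22^{m(t+\eta)}
\end{equation}
for $1\leq m\leq j_1$. We prove \eqref{eq:ind} for all $m$ by induction.

Let $m>j_1$, fix $(k,z)$, and take the corresponding mixed weight $w$. For $3\leq j\leq j_1$ and $v\in N_{k+j}$ let $\omega_{j,v}$ be an optimal admissible weight at $(k+j,v)$, supported in $N(k+j,v,m-j)$. Consider the following weight on $N_{k+m}$:
\[\omega=\sum_{j,v}w_j(v)\,\omega_{j,v}.\]
Let $\gamma$ be a $2^{-k-m}$-chain crossing at $(k,z)$. Its diameter is at least $2^{-k}$, so it crosses at $(k+j,v)$ whenever it meets $U_{k+j}(v)$. Hence $\omega[\gamma]\geq w[\gamma]\geq1$, and $\omega$ is admissible. By \eqref{eq:doubling}, \eqref{eq:holder}, and the induction hypothesis,
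\[\sum_u\omega(u)^p\leq C_1\sum_{j,v}2^{j\eta}w_j(v)^p\,C_22^{(m-j)(t+\eta)}=C_1E(w)\,C_22^{m(t+\eta)}.\]
This proves \eqref{eq:ind}. So $\tau(p)\leq t+\eta$ for all $\eta>0$.
\end{proof}

\begin{corollary}\label{c:zero}
We have $d^1_H(K)=D(0)$.
\end{corollary}

\begin{proof}
Let $s>d^1_H(K)$, and let $A,B\subset M$ be disjoint non-empty compact sets. By Theorem~\ref{t:cont} there is a continuous $g$ with $\max_Ag<0<\min_Bg$ and $\iH^s(g^{-1}(0))=0$. The point mass at $0$ shows that $A$ and $B$ are $(0,s)$-separated. Now use Theorem~\ref{t:sep} and Corollary~\ref{c:dH}.
\end{proof}

Fix $0<\alpha<1$ and a non-degenerate continuum $\Gamma\subset K$, and put $I(f)=\inter f(\Gamma)$. This interval is non-empty for an open dense set of $f\in C^\alpha_1(K)$.

\begin{lemma}\label{l:bump}
A generic $f\in C^\alpha_1(K)$ has the following property. For all disjoint non-empty compact sets $A,B\subset M$ and all $y\in I(f)$ there is a bi-Lipschitz embedding $e\colon M\to K$ with
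\begin{equation}\label{eq:bump}
\max_Af\circ e<y<\min_Bf\circ e.
\end{equation}
\end{lemma}

\begin{proof}
Every pair $(A,B)$ can be enlarged to a member of a fixed countable family of such pairs, so we may fix $A$ and $B$. Fix also $m\geq1$, and let
\[I_m(f)=[\min\nolimits_\Gamma f+1/m,\ \max\nolimits_\Gamma f-1/m].\]
By compactness, the functions $f$ for which every $y\in I_m(f)$ satisfies \eqref{eq:bump} with some $e$ form an open set. We show that it is dense.

Let $f_0$ be $\Lambda$-Lipschitz with $\Lambda>0$ and $[f_0]_\alpha<1$, and let $r=2^{-k}$ be small. For each $z\in N_k$ take an $(L,r/4)$-embedding $e_z\colon M\to B(z,r/4)$. Fix a Lipschitz function $\xi\colon M\to[-1,1]$ which is $-1$ on $A$ and $1$ on $B$. The sets $e_z(M)$ are at distance at least $r/2$ from each other. So the functions $\xi\circ e_z^{-1}$ have a common $C/r$-Lipschitz extension $\zeta\colon K\to[-1,1]$, where $C$ does not depend on $r$.

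Put $f=f_0+3\Lambda r\zeta$. By Fact~\ref{f:pert} we have $f\in C^\alpha_1(K)$ if $r$ is small. If also $3\Lambda r<1/m$, then $I_m(f)\subset f_0(\Gamma)$, because $\Gamma$ is connected. Let $y=f_0(x)$ with $x\in U_k(z)$. Then $|f_0-y|\leq2\Lambda r$ on $e_z(M)$, so \eqref{eq:bump} holds with $e=e_z$.
\end{proof}

\begin{theorem}\label{t:exc}
For a generic $f\in C^\alpha_1(K)$ the following holds. If $0\leq t\leq1$ and $0<s<D(t\alpha)$, then the set
\[E_s(f)=\{y\in I(f):\iH^s(f^{-1}(y))=0\}\]
is $\iH^t$-null. In particular, it is empty if $s<D(0)$.
\end{theorem}

\begin{proof}
Let $f$ be as in Lemma~\ref{l:bump}, and assume $\iH^t(E_s(f))>0$. By Fact~\ref{f:usc} the set $E_s(f)$ is $G_\delta$. So Frostman's lemma \cite[Theorem~8.8]{Ma} gives a probability measure $\nu$ on it with $\nu(J)\leq C|J|^t$ for all intervals $J$. For $t=0$ we take a point mass.

Given $A$ and $B$, countably many of the open intervals in \eqref{eq:bump} cover $I(f)$. One of them has positive $\nu$-measure. The corresponding function $g=f\circ e$ is $\alpha$-H\"older. Together with the normalized restriction of $\nu$, it shows that $A$ and $B$ are $(t\alpha,s)$-separated. Theorem~\ref{t:sep} now gives $D(t\alpha)\leq s$, a contradiction.
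\end{proof}

\section{The Main Theorem}\label{s:spec}
We keep the notation $I(f)=\inter f(\Gamma)$. Taking $\Gamma=K$ below gives the version stated in the introduction.

\begin{theorem}[Main Theorem]\label{t:main}
Let $K$ be a quasi-self-similar compact metric space, let $\Gamma\subset K$ be a non-degenerate continuum, and let $0<\alpha<1$. Then $D(0)=d^1_H(K)$, and a generic $f\in C^\alpha_1(K)$ has the following properties.
\begin{enumerate}[(i)]
\item $\dim_Hf^{-1}(y)\leq D(\alpha)$ for all $y\in\RR$, and $\dim_Hf^{-1}(y)\geq D(0)$ for all $y\in I(f)$.
\item $\dim_Hf^{-1}(y)$ equals $D(\alpha)$ for almost every $y\in I(f)$, and it equals $D(0)$ for a generic $y\in I(f)$.
\item For every $s\in[D(0),D(\alpha)]$ and every non-empty open $V\subset I(f)$,
\[\dim_H\{y\in V:\dim_Hf^{-1}(y)=s\}=\frac1\alpha\max\{\beta\in[0,\alpha]: D(\beta)=s\}.\]
\end{enumerate}
\end{theorem}

What remains is to produce many small level sets. We take a function with a H\"older exponent below $\alpha$, and we compress a positive proportion of its levels into a Cantor set. This improves the exponent and leaves those level sets unchanged.

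Let $0<q<1$, and let $S_0\subset[0,1]$ be the symmetric self-similar Cantor set with endpoints $0,1$ and ratio $2^{-1/q}$. Let $T_0\subset[0,1]$ be the symmetric Cantor set whose $2^i$ intervals of generation $i$ have length $2^{-i-1}(1+\frac1{i+1})$. Then $|T_0|=1/2$, and the gaps of generation $i$ have length $2^{-i}/(i(i+1))$.

Put $T=T_0+\ZZ$ and $S=S_0+\ZZ$. Let $\chi\colon T\to S$ be the increasing bijection which fixes the integers and matches the intervals of each generation. If two points of $T_0$ are first separated in generation $i$, then their images are within $2^{-(i-1)/q}$ of each other. Hence for all $1\leq\theta<1/q$ and $H>0$ there is a $C$ with
\begin{equation}\label{eq:chi}
|\chi(a)-\chi(a')|\leq C|a-a'|^\theta\quad\text{if }a,a'\in T\text{ and }|a-a'|\leq H.
\end{equation}

\begin{lemma}\label{l:lift}
Let $q\alpha<\beta<\alpha$ and $H\geq1$. There is an $H'$ with the following property. For every $(H,\beta,r)$-perturbation $g$ of $f_0$ there is an $(H',\alpha,r)$-perturbation $f$ of $f_0$ such that
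\[f^{-1}(r\chi(a))=g^{-1}(ra)\quad\text{for all }a\in T.\]
\end{lemma}

\begin{proof}
Put $G=g/r$ and $\bar\rho=\rho/r$. Then $|G(x)-G(x')|\leq H\bar\rho(x,x')^\beta$ if $\bar\rho(x,x')\leq1$. We use \eqref{eq:chi} with $\theta=\alpha/\beta$.

Let $(a,b)$ be a gap of $T$. Let $d_a(x)$ and $d_b(x)$ be the $\bar\rho$-distances from $x$ to $\{G\leq a\}$ and $\{G\geq b\}$, truncated at $1$; the distance to the empty set counts as $1$. If $d_a(x)+d_b(x)<1$, then $b-a\leq H(d_a(x)+d_b(x))^\beta$. Therefore
\[d_a+d_b\geq m:=((b-a)/H)^{1/\beta}\quad\text{on }K.\]
The function $d_a/(d_a+d_b)$ maps $K$ into $[0,1]$ and is $1/m$-Lipschitz for $\bar\rho$. By \eqref{eq:chi} we have $\chi(b)-\chi(a)\leq Cm^\alpha$. So
\[F_{ab}=\chi(a)+(\chi(b)-\chi(a))\frac{d_a}{d_a+d_b}\]
is $\alpha$-H\"older for $\bar\rho$, with a constant independent of the gap. It equals $\chi(a)$ on $\{G\leq a\}$ and $\chi(b)$ on $\{G\geq b\}$, and it lies strictly between these values elsewhere.

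Define $F=\chi\circ G$ on $G^{-1}(T)$, and $F=F_{ab}$ on $G^{-1}((a,b))$ for each gap. Then $\|F-G\|\leq1$, and $F^{-1}(\chi(a))=G^{-1}(a)$ for all $a\in T$.

Suppose that $\bar\rho(x,x')\leq1$ and $G(x)\leq G(x')$. If $G(x)$ and $G(x')$ lie in the same gap, then $|F(x)-F(x')|\leq C\bar\rho(x,x')^\alpha$. Otherwise let $b\leq a'$ be the smallest and largest points of $T\cap[G(x),G(x')]$, and write
\[F(x')-F(x)=(\chi(b)-F(x))+(\chi(a')-\chi(b))+(F(x')-\chi(a')).\]
Each outer term is either zero or the increment between $x$ and $x'$ of the function of a gap. The middle term is at most $C(H\bar\rho(x,x')^\beta)^{\alpha/\beta}$. So again $|F(x)-F(x')|\leq C\bar\rho(x,x')^\alpha$, and $f=rF$ works.
\end{proof}

\begin{lemma}\label{l:many}
Let $0<q<1$, $s>D(q\alpha)$, and $\eps>0$. For a generic $f\in C^\alpha_1(K)$ the set $\RR\setminus Y_{s,\eps}(f)$ is $q$-large.
\end{lemma}

\begin{proof}
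For $r>0$ let $\mu_r$ be the image of twice the Lebesgue measure on $rT$ under $ra\mapsto r\chi(a)$. It has period $r$, and on each period it is the natural measure of mass $r$ on a copy of $rS_0$. Hence there is a constant $C_q\geq1$ such that
\begin{equation}\label{eq:mu}
\mu_r(J)\leq C_q\max\{r^{1-q}|J|^q,|J|\}\quad\text{for all intervals }J.
\end{equation}
Fix a dyadic interval $I$. Consider the functions $f$ for which some probability measure with compact support in $(\inter I)\setminus Y_{s,\eps}(f)$ satisfies \eqref{eq:large} with $C=4C_q$. By Fact~\ref{f:usc} they form an open set, and it suffices to prove that this set is dense.

Let $f_0$ be Lipschitz with $[f_0]_\alpha<1$, and choose $\beta\in(q\alpha,\alpha)$ with $D(\beta)<s$. Let $r=2^{-k}\leq|I|/4$ be small. Theorem~\ref{t:approx} gives an $(H,\beta,r)$-perturbation $g$ of $f_0$ with $|Y_{s,\eps}(g)|<|I|/16$, where $H$ does not depend on $r$. Let $f$ be the function of Lemma~\ref{l:lift}. For small $r$ it is close to $f_0$, and it belongs to $C^\alpha_1(K)$ by Fact~\ref{f:pert}.

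We have $\mu_r(I)\geq|I|/2$ and $\mu_r(Y_{s,\eps}(f))\leq2|Y_{s,\eps}(g)|<|I|/8$. So $(\inter I)\setminus Y_{s,\eps}(f)$ contains a compact set of $\mu_r$-measure at least $|I|/4$. By \eqref{eq:mu}, the normalized restriction of $\mu_r$ to this set is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The equality $D(0)=d^1_H(K)$ is Corollary~\ref{c:zero}. Let $f$ satisfy the conclusions of Theorems~\ref{t:all} and~\ref{t:exc}, and that of Lemma~\ref{l:many} for all rational parameters. The two theorems, the second with $t=0$ and $t=1$, give (i) and the first half of (ii).

For $s\geq D(0)$ choose rationals $s_i>s$ decreasing to $s$, and let $O_i=\RR\setminus Y_{s_i,1/i}(f)$. Since $\diam K\leq1$, the content $\iH^{s'}_\infty$ is non-increasing in $s'$. Therefore
\begin{equation}\label{eq:Oi}
\dim_Hf^{-1}(y)\leq s\quad\text{for all }y\in\textstyle\bigcap_iO_i.
\end{equation}
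By the continuity of $D$, each $O_i$ is $q$-large for small rational $q$, hence dense. Taking $s=D(0)$ proves the second half of (ii).

Now let $s\in[D(0),D(\alpha)]$. Denote the set in (iii) by $X$, and the right side of (iii) by $t$. If $t<t'\leq1$, then $s<s'<D(t'\alpha)$ for some $s'$. Thus $X\subset E_{s'}(f)$ is $\iH^{t'}$-null, which gives $\dim_HX\leq t$.

If $t=0$, then $s=D(0)$, and $X\neq\emptyset$ by (ii). Let $t>0$, and take positive rationals $q_i$ strictly increasing to $t$. As $D(q_i\alpha)\leq s<s_i$, the set $O_i$ is $q_i$-large. Let $\mu$ be the measure on $V\cap\bigcap_iO_i$ given by Lemma~\ref{l:large}.

For each $0<s'<s=D(t\alpha)$, continuity gives $t'<t$ with $s'<D(t'\alpha)$. By Theorem~\ref{t:exc} we have $\dim_HE_{s'}(f)\leq t'$, so $\mu(E_{s'}(f))=0$. Together with \eqref{eq:Oi}, this shows that $\mu$-almost every point lies in $X$. Hence $\dim_HX\geq t$.
\end{proof}

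\section{The Sierpi\'nski triangle and the Laakso graph}\label{s:ex}
To construct the Laakso graph, start with an edge of length $1$. Repeatedly replace every edge by six edges of a quarter of its length, forming a path of four edges whose middle part of length two is doubled. The limit space, with the path metric, is quasi-self-similar with $M=K$. Its corners are the two ends of the initial edge.

Let $K$ be this space or $\Delta$, and let $m=4$ or $m=2$, respectively. Let $G_j$ be the $j$th approximating graph, with edges of length $m^{-j}$. Define $\Capa_p(j)$ as the minimum of $\sum|u(x)-u(x')|^p$, summed over the edges of $G_j$, where $u$ is $1$ at one corner of $K$ and $0$ at the other corners.

\begin{lemma}\label{l:cap}
In both cases $\tau(p)=\limsup_{j}\,j^{-1}\log_m\Capa_p(j)$.
\end{lemma}

\begin{proof}
A chain whose steps are at most a constant times $m^{-j}$ can be replaced by a path in $G_j$ which stays within a bounded number of edge lengths of it, and conversely. The degrees are bounded. So up to bounded factors we may compute moduli with paths and edge weights in $G_j$. For the paths joining one corner of a cell to its other corners, this modulus equals the capacity: use the weight $|u(x)-u(x')|$ in one direction and the weighted distance from the corner in the other.

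Cells meet only at corners. Hence a path crossing an annulus of radius $r$ runs from corner to corner in one of boundedly many cells of size comparable to $r$. Conversely, all paths from a given corner of $K$ to the other corners cross one fixed annulus. So $\Mod_p(j)$ is bounded above and below by constant multiples of capacities $\Capa_p(j')$ with $j'\log_2m=j+O(1)$.
\end{proof}

\begin{theorem}\label{t:tri}
For $0<\alpha<1$ we have
\[D_*(\alpha,\Delta)=\sup_{p\geq1}\,\{\alpha(p-1)-\log_2R_p\}.\]
Moreover, every $f\in C^\alpha_1(\Delta)$ satisfies $\dim_Hf^{-1}(y)\geq D_*(\alpha,\Delta)$ for almost every $y\in f(\Delta)$.
\end{theorem}

\begin{proof}
The formula follows from Theorem~\ref{t:main} and Lemma~\ref{l:cap}. Now let $f$ be arbitrary. Suppose that $s>0$ and that the set $E$ of those $y\in f(\Delta)$ with $\iH^s(f^{-1}(y))=0$ has positive measure. We must show that $D(\alpha)\leq s$.

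The graphs $G_j$ are connected, and their vertices are dense in $\Delta$. So all but countably many $y\in f(\Delta)$ lie strictly between the values of $f$ at two corners of some cell. Passing to one cell and rescaling, we may assume that $E\subset(f(a),f(b))$, where $a,b,c$ are the corners of $\Delta$.

The function $u_0(x)=|E\cap(-\infty,f(x)]|/|E|$ is $\alpha$-H\"older, and almost all of its level sets are $\iH^s$-null. Let $\iota$ be the reflection of $\Delta$ fixing $b$. Then $u=\min\{u_0,u_0\circ\iota\}$ has the same two properties, with $u(b)=1$ and $u(a)=u(c)=0$.

Given disjoint non-empty compact sets $A,B\subset\Delta$, take a generation in which no cell meeting $A$ touches a cell meeting $B$. Assign the value $1$ to the corners of the cells meeting $B$, and $0$ to all other corners. Extend these values to each cell by a constant or by a copy of $u$ or $1-u$. The resulting function and the Lebesgue measure on $(0,1)$ show that $A$ and $B$ are $(\alpha,s)$-separated. Theorem~\ref{t:sep} gives $D(\alpha)\leq s$.
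\end{proof}

\begin{theorem}\label{t:laakso}
For the Laakso graph $D(\beta)=0$ if $\beta\leq1/2$, and $D(\beta)=\frac12h^{-1}(2\beta-1)$ if $1/2<\beta<1$. If $1/2<\alpha<1$ and $0\leq s\leq D(\alpha)$, then for a generic $f\in C^\alpha_1(K)$ the levels of dimension $s$ form a set of dimension $(1+h(2s))/(2\alpha)$.
\end{theorem}

\begin{proof}
The end edges of $G_j$ are cut edges, so $\tau(1)=0$. For $p>1$ put $q=1/(p-1)$. The series and parallel laws give $\Capa_p(j)=(2+2^{1-q})^{-j/q}$. By Lemma~\ref{l:cap},
\[\tau(p)+\beta(p-1)=\frac{2\beta-1-\log_2(1+2^{-q})}{2q}.\]
This is negative if $\beta\leq1/2$. Otherwise let $x_0=h^{-1}(2\beta-1)$, and recall that $\log_2(1+2^{-q})=\max_x\{h(x)-qx\}$. So the numerator is at most $qx_0$, with equality for $q=h'(x_0)$. Hence $D(\beta)=x_0/2$. The last claim is Theorem~\ref{t:main}~(iii).
\end{proof}

\end{document}
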